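# FOCK SPACES OF THE TOROIDAL ALGEBRA AND KAZHDAN–LUSZTIG POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

**Introduction.** The $q$-deformed fermionic Fock space carries a level one action of $U_q(\widehat{\mathfrak{sl}}_n)$, and a level zero action which originates in the spin Calogero–Sutherland model. For generic $q$, Varagnolo and Vasserot [VV1, Theorem 12] combined them into an action of the toroidal algebra $\ddot{\mathbf U}$ with parameters $q,d$ (see also [STU]). Fock spaces of any level $\ell$ were later built from wedges in [TU] and from K-theory in [VV2], [N2]. The latter depend on $\ell$ spectral parameters and are simple when all parameters are generic. In this note we determine their composition factors, and the characters of these factors, at every level and for all values of $q$, $d$ and the spectral parameters. When $q$ is a root of unity we use Lusztig's divided powers.

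First we give a recursion, valid without any restriction, which computes all multiplicities and all simple characters from Young diagrams (Theorem 8). If $qd$ or $q/d$ is a root of unity it involves a correction factor, which we find as an explicit infinite product. Then we solve the recursion for all other $(q,d)$. The answer is given by the Kazhdan–Lusztig polynomials of the finite or affine symmetric group on $\ell$ letters (Theorem 12). For the usual one-parameter algebra ($d=1$, $q$ not a root of unity), every simple character is thus a finite sum

$$\chi(L_\sigma)=\sum_{\rho\le\sigma}(-1)^{l(\sigma)-l(\rho)}P_{\rho,\sigma}(1)\,\chi(F_\rho),$$

where each $\chi(F_\rho)$ is a product of $\ell$ sums over partitions. Finally we obtain, for all parameters, a closed formula at level one (Theorem 9) and the exact irreducibility criterion at any level (Theorem 13). If $qd$ or $q/d$ is a root of unity and $\ell\ge2$, our character formula remains a recursion: we do not identify its polynomials with classical ones.

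The closest earlier work is Nakajima's. For $d=1$ he expressed the multiplicities through intersection cohomology [N3], extending his results in finite type [N2]. Sections 4 and 5 adapt [N2], and the recursion is modelled on [N4]. The case of the finite symmetric group in Theorem 12 amounts to the known formula for quantum affine $\mathfrak{sl}_N$ with $N$ large (see [N5]). Special families of simple modules are described in [FJMM] and [FM], and the irreducibility of the generic level one space is in [STU]. Slices in affine flag varieties appear as fixed loci in affine zastava spaces in [BFN], where a version for W-algebras is also proposed; the W-algebra counterpart of Theorem 12 is due to Arakawa [A]. The map of section 10 is a two-variable analogue of the one in [MV], and its inverse uses minimal extensions as in [LP], [KS]. To our knowledge the affine cases of Theorem 12 are new, as is the treatment of arbitrary $(q,d)$.

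**1.** Fix $n\ge3$, and first let $q,d$ be indeterminates. Consider the toroidal algebra of [VV1, §3] with $\mathbf c=1$. It is generated by the coefficients of series $\mathbf e_i(z)=\sum_k\mathbf e_{i,k}z^{-k}$, $\mathbf f_i(z)=\sum_k\mathbf f_{i,k}z^{-k}$ and

$$\mathbf k_i^\pm(z)=\mathbf k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{l>0}\mathbf h_{i,\pm l}z^{\mp l}\Big),\qquad i\in\mathbb Z/n .$$

Let $(a_{ij})$ be the affine Cartan matrix, let $m_{i,i\pm1}=\mp1$ and $m_{ij}=0$ otherwise, and put $\psi_{ij}=(q^{a_{ij}}d^{m_{ij}}z-w)/(d^{m_{ij}}z-q^{a_{ij}}w)$. The $\mathbf k_i^\pm(z)$ commute, and

$$\mathbf k_i^\pm(z)\mathbf e_j(w)=\psi_{ij}\,\mathbf e_j(w)\mathbf k_i^\pm(z),\qquad \mathbf e_i(z)\mathbf e_j(w)=\psi_{ij}\,\mathbf e_j(w)\mathbf e_i(z),$$

$$(q-q^{-1})[\mathbf e_i(z),\mathbf f_j(w)]=\delta_{ij}\sum_{k\in\mathbb Z}(z/w)^k\big(\mathbf k_i^+(w)-\mathbf k_i^-(w)\big).$$

In the second relation the denominator is cleared. The first two relations also hold for $\mathbf f$ with $\psi_{ij}^{-1}$, and the Drinfeld–Serre relations are imposed.

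Now fix any $q,d\in\mathbb C^\times$. Let $\ddot{\mathbf U}$ be the specialization of the $\mathbb C[q^{\pm1},d^{\pm1}]$-subalgebra generated by the $\mathbf e_{i,k}^r/[r]!$, $\mathbf f_{i,k}^r/[r]!$, $\mathbf h_{i,l}/[l]$ and $\mathbf k_i^{\pm1}$. If $q$ is not a root of unity, the algebra of [VV1] maps onto $\ddot{\mathbf U}$, so all our statements apply to it.

Let $S=\mathbb Z/n\times\mathbb C^\times$, written multiplicatively, and set

$$\tau_1=(1,q/d),\qquad \tau_2=(-1,qd),\qquad \theta=(1-\tau_1)(1-\tau_2)\in\mathbb Z[S].$$

The subgroup $X$ generated by $\tau_1,\tau_2$ is $\mathbb Z^2/\Lambda$, where

$$\Lambda=\{(a,b)\mid a\equiv b \bmod n,\ q^{a+b}=d^{a-b}\}.$$

We identify a finite-dimensional $S$-graded vector space with its class in $\mathbb N[S]$.

A vector has *loop weight* $H=\sum_s H_ss\in\mathbb Z[S]$ if it is a generalized eigenvector of all $\mathbf k_i$ and $\mathbf h_{i,l}/[l]$, with eigenvalues $q^{\sum_uH_{(i,u)}}$ and $l^{-1}q^{-l}\sum_uH_{(i,u)}u^l$. The eigenvalue of $\mathbf k_i^\pm(z)$ is then

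$$\prod_u\Big(\frac{qz-q^{-1}u}{z-u}\Big)^{H_{(i,u)}}.\tag{1.1}$$

Our modules are graded by $\mathbb N[\mathbb Z/n]$, with finite-dimensional components. They may have infinite length, and multiplicities are read from characters, as in category $\mathcal O$.

**2.** In sections 2, 3, 6 and 7, $S$ may be any abelian group with two marked elements $\tau_1,\tau_2$. For $V,W\in\mathbb N[S]$, a *datum* is a quadruple of maps

$$B_k:V_s\to V_{s\tau_k}\ \ (k=1,2),\qquad I:W_s\to V_s,\qquad J:V_s\to W_{s\tau_1\tau_2},$$

such that $[B_1,B_2]=IJ$. It is *stable* if $I(W)$ generates $V$ under $B_1,B_2$. It is *regular* if, in addition, $\operatorname{Ker}J$ contains no non-zero subspace preserved by $B_1,B_2$.

We use the following standard facts ([N1], [N2, §4], [VV2, §2]). The moduli space $\mathfrak M(V,W)$ of stable data is smooth and equidimensional. It has a projective map $\pi$ to the affine quotient $\mathfrak M_0(V,W)$. Regular data form an open subset $\mathfrak M^{\rm reg}(V,W)$ of both. A point of $\mathfrak M_0(V,W)$ is uniquely the sum of a regular datum and a semisimple datum with zero framing. The action $(B_1,B_2,I,J)\mapsto(cB_1,cB_2,I,c^2J)$ contracts $\mathfrak M_0(V,W)$ to a point $0$. For a regular datum the complex

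$$V\tau_1\tau_2\xrightarrow{(B_2,-B_1,-J)}V\tau_1\oplus V\tau_2\oplus W\xrightarrow{(B_1,B_2,I)}V\tag{2.1}$$

has cohomology only in the middle, so that $W-\theta V\in\mathbb N[S]$.

Put $\mathfrak L(V,W)=\pi^{-1}(0)$ and $\mathcal K(V,W)=\pi_*\mathbb C[\dim\mathfrak M(V,W)]$. This complex is semisimple and self-dual. Write $\dim_t$ for graded dimension and define

- $\mathsf F_{V,W}=\dim_t\mathcal K(V,W)_0$, and $\mathsf F_W=\sum_V\mathsf F_{V,W}\,e^V$;
- $\mathsf L_{V,W}$, the graded multiplicity in $\mathcal K(V,W)$ of the skyscraper sheaf at $0$, and $\mathsf L_W=\sum_V\mathsf L_{V,W}\,e^V$;
- $\mathsf P_{V,W}=\dim_tIC\big(\overline{\mathfrak M^{\rm reg}(V,W)}\big)_0$, which is zero exactly when there is no regular datum.

For $V\ne0$ the contracting action has no fixed point in $\mathfrak M^{\rm reg}(V,W)$, so all components of this variety have positive dimension. Hence

$$\mathsf L_{0,W}=\mathsf P_{0,W}=1,\qquad \mathsf L_{V,W}(t)=\mathsf L_{V,W}(t^{-1}),\qquad \mathsf P_{V,W}\in t^{-1}\mathbb N[t^{-1}]\quad(V\neq0).\tag{2.2}$$

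All these varieties are products over the cosets of $X=\langle\tau_1,\tau_2\rangle$, and the three invariants are multiplicative. So we may assume $S=X$ when convenient.

**3.** Write $W=s_1+\dots+s_\ell$. Let $\xi_1,\xi_2,\omega_1,\dots,\omega_\ell$ be variables of degrees $\tau_1,\tau_2,s_1,\dots,s_\ell$. They are the basic characters of a torus acting on $\mathfrak M(V,W)$. For an $\ell$-tuple $\lambda$ of Young diagrams in $\mathbb N^2$ put

$$\hat W=\sum_k\omega_k,\qquad \hat V=\sum_k\sum_{(x,y)\in\lambda_k}\omega_k\xi_1^x\xi_2^y,\qquad\hat\theta=(1-\xi_1)(1-\xi_2),$$

$$T_\lambda=\hat V\,(\hat W-\hat\theta\hat V)^*+(\xi_1\xi_2)^{-1}\hat V^*\hat W,$$

where $*$ inverts monomials. Let $V(\lambda)\in\mathbb N[S]$ be the image of $\hat V$. The fixed points in $\mathfrak M(V,W)$ are the $\lambda$ with $V(\lambda)=V$. The tangent space at $\lambda$ is the part of $T_\lambda$ of trivial degree (see [NY, §2]).

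Order monomials lexicographically by the exponents of $\xi_2,\omega_\ell,\dots,\omega_1,\xi_1$. Among the monomials of trivial degree in $T_\lambda$, let $\kappa(\lambda)$ be the number of those $>1$ minus the number of those $<1$. A cocharacter realizing this order contracts $\mathfrak M_0(V,W)$, whose coordinates are traces of words in $B_1,B_2$ and entries of $J(\text{word})I$. By the Białynicki-Birula theorem, $\mathfrak L(V,W)$ is paved by affine spaces, whose tangent weights are the monomials $>1$. Thus its cohomology is even and

$$\mathsf F_W=\sum_\lambda t^{\kappa(\lambda)}e^{V(\lambda)}.\tag{3.1}$$

The next formula is of a known type for affine Laumon spaces (see [CDM]).

**Lemma 3.** *If $\tau_1=1$, then*

$$\mathsf F_W=\prod_{s}\prod_{h\ge1}\prod_{0\le r<W_s}\Big(1-t^{\,2r-W_s-W_{s\tau_2^h}}\,e^{s(1+\tau_2+\dots+\tau_2^{h-1})}\Big)^{-1}.$$

*Proof.* Let $\mu_{k,y}$ be the length of row $y$ of $\lambda_k$. Then

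$$\hat W-\hat\theta\hat V=\sum_k\omega_k\xi_1^{\mu_{k,0}}+\sum_k\sum_{y\ge1}\omega_k\xi_2^y\big(\xi_1^{\mu_{k,y}}-\xi_1^{\mu_{k,y-1}}\big).$$

Consider the contribution to $T_\lambda$ of a box of degree $s$ in row $y'$ of $\lambda_{k'}$. A term of the second sum gives two monomials with opposite signs and the same degree. They lie on the same side of $1$. This is clear if $(k,y)\ne(k',y')$, and otherwise both are negative powers of $\xi_1$. So they cancel in $\kappa$.

The first sum gives $W_s$ monomials of trivial degree. If $y'\ge1$ they are all $>1$. If $y'=0$, exactly $r$ of them are $>1$, where $r=\#\{k<k'\mid s_k=s_{k'}\}$. The last term of $T_\lambda$ gives $W_{s\tau_2}$ monomials, all $<1$.

Therefore a column of height $h$ in $\lambda_{k'}$ contributes $2r-W_s-W_{s\tau_2^h}$, with $s=s_{k'}$. A diagram is an arbitrary multiset of columns, and the formula follows. ∎

**4.** We return to the group $S$ of section 1, and write $s_k=(i_k,u_k)$. Let $w$ be the image of $W$ in $\mathbb N[\mathbb Z/n]$. Let $\mathfrak M(v,w)$ and $\mathfrak L(v,w)$ be the varieties attached to $\mathbb Z/n$ with marked elements $1,-1$. The torus $G$ with coordinates $q,d,u_1,\dots,u_\ell$ acts on them by $\xi_1=q/d$, $\xi_2=qd$, $\omega_k=u_k$. Our parameters define a point $\eta\in G$, whose fixed locus in $\bigsqcup_v\mathfrak M(v,w)$ is $\bigsqcup_V\mathfrak M(V,W)$. Put

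$$K=\bigoplus_vK^G(\mathfrak L(v,w)),\qquad K'=\bigoplus_vK^G(\mathfrak M(v,w)),$$

with complex coefficients.

Let $\mathfrak P_{i,r}$ be the smooth variety of pairs $(\zeta,\mathcal Q)$, where $\zeta$ is a stable datum and $\mathcal Q\subset V_i$ is an $r$-dimensional subspace killed by $B_1,B_2,J$. It has proper maps $\mathrm{pr}(\zeta,\mathcal Q)=\zeta$ and $\mathrm{pr}'(\zeta,\mathcal Q)=\zeta/\mathcal Q$. A symmetric Laurent polynomial $\phi$ in $r$ variables defines operators on $K$ and $K'$:

$$\mathcal F_{i,r,\phi}=\mathrm{pr}_*\big(\phi(\mathcal Q)\otimes\mathrm{pr}'^*(\cdot)\big),\qquad \mathcal E_{i,r,\phi}=\mathrm{pr}'_*\big(\phi(\mathcal Q)\otimes\mathrm{pr}^*(\cdot)\big).$$

We quote three results.

(4.1) For each $v$, the components of $K$ and $K'$ are free $R(G)$-modules, perfectly paired by the Euler characteristic of the tensor product. This follows from the cell decomposition, see [N2, §7.3].

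(4.2) Over the fraction field of $R(G)$, the toroidal algebra acts on $K$ and $K'$. The series $\mathbf k_i^\pm(z)$ acts by (1.1), with $H$ replaced by the tautological class $W-\theta V$. This is [VV2, Theorem 2], with the generators rescaled as in [Ng, §3.2].

(4.3) On each component, the $\mathbb C[q^{\pm1},d^{\pm1}]$-span of the products of divided powers of the $\mathbf f_{i,k}$, with $i$ fixed and total degree $r$, is the set of all operators $\mathcal F_{i,r,\phi}\circ D$. Here $D$ is the tensor product with a fixed line bundle. The same holds for the $\mathbf e_{i,k}$, with operators $D\circ\mathcal E_{i,r,\phi}$. This is [N2, §12.1], where ordered products are matched with Hall–Littlewood polynomials. That computation involves one vertex, and $d$ enters it only by twisting the tautological bundles at the two adjacent vertices.

By (4.2) and (4.3), the integral form of section 1 preserves $K$ and $K'$. Specializing at $\eta$ we get $\ddot{\mathbf U}$-modules $F(W)$ and $F'(W)$, for all values of the parameters. We call $F(W)$ the *Fock space* of level $\ell$. The localization and Riemann–Roch theorems ([CG, Ch. 5], [N2, §13]) give

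$$F(W)=\bigoplus_VH_*(\mathfrak L(V,W)),\qquad F'(W)=\bigoplus_VH_*^{BM}(\mathfrak M(V,W)).$$

The summands labelled by $V$ have loop weight $W-\theta V$, and the natural module map $F(W)\to F'(W)$ becomes the direct image. Let $L(W)$ be its image.

For $M=F(W)$ or $L(W)$ put $\operatorname{ch}M=\sum_V\dim M_V\,e^V$. The $q$-character $\chi(M)$ is obtained by the substitution $e^V\mapsto Y^{W-\theta V}$, retaining the grading if $\theta$ is not injective. By (3.1), $\operatorname{ch}F(W)=\mathsf F_W(1)$ is a product of $\ell$ sums over partitions.

**Remark 4.** For $\ell=1$ and generic parameters, the wedge module of [VV1] is one of the $F(W)$, by [Ng]. Loop weights vary continuously with the parameters, so the two modules have the same $q$-character wherever the wedge module is defined.

**5.** The argument for the next statement is that of [N2, §12.3].

**Proposition 5.** *The module $F(W)$ is generated by its vector of degree $0$. The module $L(W)$ is simple, its highest loop weight is $W$, and $\operatorname{ch}L(W)=\mathsf L_W(1)$.*

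*Proof.* Let $\varepsilon_i(\zeta)$ be the dimension of the common kernel of $B_1,B_2,J$ in $V_i$, and let $r\ge1$. Consider the part of $\mathfrak P_{i,r}$ above the open set $\{\varepsilon_i\le r\}$. The map $\mathrm{pr}$ identifies it with $\{\varepsilon_i=r\}$, and $\mathrm{pr}'$ makes it a Grassmann bundle over $\{\varepsilon_i=0\}$, with tautological bundle $\mathcal Q$ [N2, §5.4].

Hence a class on $\mathfrak L(v,w)\cap\{\varepsilon_i\ge r\}$ agrees on $\{\varepsilon_i=r\}$ with a sum of classes in the images of the $\mathcal F_{i,r,\phi}$. The difference is supported on $\{\varepsilon_i\ge r+1\}$. By descending induction on $r$, all classes supported on $\{\varepsilon_i\ge1\}$ lie in the sum of these images.

On $\mathfrak L(v,w)$ we have $J=0$ and $(B_1,B_2)$ is nilpotent. So for $v\neq0$ this variety is covered by the closed sets $\{\varepsilon_i\ge1\}$. With (4.3), the first claim follows.

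The operator $\mathcal E_{i,r,\phi}$ on $K'$ is the transpose of $\mathcal F_{i,r,\phi}$ on $K$. By (4.1), a vector of $F'(W)$ killed by all $\mathcal E_{i,r,\phi}$ therefore has degree $0$. Since these operators lower the degree, every non-zero submodule of $F'(W)$ contains the vector of degree $0$. This vector generates $L(W)$, which is therefore simple.

Finally, $L(W)_V$ is the image of the map from the costalk to the stalk of $\mathcal K(V,W)$ at $0$. This map is bijective on skyscraper summands and zero on all other simple summands [CG, §8.5]. ∎

If $q$ is not a root of unity, the $L(W)$ are all the simple integrable modules of highest loop weight and type 1 (see [M]).

**6.** Assume $S=X$, and let $A\subset(\mathbb C^\times)^2$ be the closed subgroup with character group $X$. Let $p=(p_1,p_2)\in\mathbb C^2$ have a finite $A$-orbit. Denote by $A_p$ its stabilizer, by $X_p$ the character group of $A_p$, and by $E_p\subset\mathbb C^2$ the subspace fixed by $A_p$. Thus $X_p$ is the quotient of $X$ by the $\tau_k$ such that $p_k\ne0$.

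For $U\in\mathbb N[X_p]$, let $\tilde U\in\mathbb N[X]$ be its pull-back. Let $\zeta(p,U)$ be the datum on $\tilde U$ with zero framing in which $B_k$ is $p_k$ times the shift by $\tau_k$. A semisimple datum with zero framing is a semisimple $A$-equivariant sheaf of finite length on $\mathbb C^2$. So each point of $\mathfrak M_0(V,W)$ has the form

$$\zeta=\zeta^0\oplus\bigoplus_p\zeta(p,V_p),\qquad \zeta^0\in\mathfrak M^{\rm reg}(V^0,W),$$

where the $p$ lie in distinct orbits and $V_p\neq0$. We stratify $\mathfrak M_0(V,W)$ by fixing $V^0$ and the multiset of pairs $(E_p,V_p)$.

Let $W_p$ be the image of $W-\theta V^0$ in $\mathbb N[X_p]$. If $E_p\neq0$, then $\theta$ maps to zero, so $W_p$ is the image of $W$. Let $\pi_p:\mathfrak M(V_p,W_p)\to\mathfrak M_0(V_p,W_p)$ be the map attached to the group $X_p$. The space $E_p$ embeds in its target as the set of data with scalar $B_1,B_2$ and $I=J=0$.

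**Lemma 6.** *Put $T=T_{\zeta^0}\mathfrak M^{\rm reg}(V^0,W)$. Over an analytic neighbourhood of $\zeta$, the map $\pi$ is isomorphic to $\mathrm{id}_T\times\prod_p\pi_p$ over a neighbourhood of the origin. The stratum of $\zeta$ corresponds to $T\times\prod_pE_p$. The isomorphism can be chosen continuously along the stratum. It is canonical up to homotopy and up to the action of the connected groups $(\mathbb C^\times)^2\times\operatorname{Aut}(W_p)$ on the factors.*

This is a graded form of a known local model. The proof is in the appendix.

**7.** Keep the assumption $S=X$. For each non-zero subspace $E$ of the form $E_p$, and each $U\ne0$ in $\mathbb N[X_p]$, let $\mathsf N_E(U)$ be the graded multiplicity of $\mathbb C_E[\dim E]$ in $\mathcal K(U,W_p)$. It is invariant under $t\mapsto t^{-1}$. Put

$$\operatorname{Exp}\Big(\sum c_{k,V}t^ke^V\Big)=\prod(1-t^ke^V)^{-c_{k,V}},\qquad Z_E=\operatorname{Exp}\Big(t^{-\dim E}\sum_U\mathsf N_E(U)\,e^{\tilde U}\Big).$$

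**Proposition 7.** *We have $\ \mathsf F_W=\prod_{E\ne0}Z_E\cdot\sum_V\mathsf P_{V,W}\,e^V\,\mathsf L_{W-\theta V}$.*

*Proof.* By the decomposition theorem and Lemma 6, $\mathcal K(V,W)$ is the sum over the strata $\Sigma$ of complexes $IC(\Sigma,\mathcal N_\Sigma)$, where $\mathcal N_\Sigma$ is a graded local system. Up to a shift, $\mathcal N_\Sigma$ is the image of the map from the $!$-restriction to the $*$-restriction of $\mathcal K(V,W)$ to $\Sigma$. In particular its fibre at $\zeta$ is a subspace of $H^*(\pi^{-1}(\zeta))$.

By Lemma 6 this fibre is $\bigotimes_pN_p$, where $N_p$ is the multiplicity space of $\mathbb C_{E_p}[\dim E_p]$ in $\mathcal K(V_p,W_p)$. Connected groups act trivially on $N_p$. So the monodromy acts through the group $\Gamma$ of permutations of factors with the same pair $(E_p,V_p)$. No signs occur, because the fibres of the $\pi_p$ have even cohomology.

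The direct sum of data gives a map

$$\nu:\ \overline{\mathfrak M^{\rm reg}(V^0,W)}\times\prod_p(E_p/A)\longrightarrow\overline\Sigma .$$

It commutes with the contracting actions and $\nu^{-1}(0)$ is a point, so $\nu$ is finite. Generically it is a Galois covering with group $\Gamma$. Each $E_p/A$ is the quotient of a vector space by a finite group, so its intersection complex is constant. Thus $IC(\Sigma,\mathcal N_\Sigma)$ is the $\Gamma$-invariant part of $\nu_*IC\otimes\bigotimes_pN_p$. Its stalk at $0$ has graded dimension

$$\mathsf P_{V^0,W}\cdot t^{-\sum_p\dim E_p}\cdot\dim_t\Big(\bigotimes_pN_p\Big)^\Gamma .$$

Now sum over all $V$ and $\Sigma$. The points with $E_p=E\neq0$ contribute a symmetric algebra, whose character is $Z_E$. If $E_0=0$, the origin contributes $\mathsf L_{W-\theta V^0}$. If $E_0\ne0$, there is no such contribution. In that case $\mathsf L_{W-\theta V^0}=1$, since translations by $E_0$ exclude skyscraper summands in non-zero degree. ∎

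**8.** We now make the factors $Z_E$ explicit. For a subset $c\subset S$ put $W_c=\sum_{s\in c}W_s$, and if $c$ is finite put $[c]=\sum_{s\in c}s$. If $\tau_1$ has finite order, set

$$Z_1=\prod_c\ \prod_{h\ge1}\ \prod_{W_{c\tau_2^h}\le r<W_c}\Big(1-t^{\,2r-W_c-W_{c\tau_2^h}}\,e^{[c](1+\tau_2+\dots+\tau_2^{h-1})}\Big)^{-1},$$

where $c$ runs over the cosets of $\langle\tau_1\rangle$. Otherwise set $Z_1=1$. Define $Z_2$ by exchanging $\tau_1$ and $\tau_2$. If $X$ is finite, set

$$Z_{12}=\prod_c\prod_{h\ge1}\big(1-t^{-2}e^{h[c]}\big)^{-1},$$

where $c$ runs over the cosets of $X$ with $W_c\ne0$. Otherwise set $Z_{12}=1$. Finally put $Z_W=Z_1Z_2Z_{12}$.

**Lemma 8.** *If $S=X$, then $\prod_{E\neq0}Z_E=Z_W$.*

*Proof.* We may assume $W\ne0$. Suppose that a series equals $\operatorname{Exp}(t^{-m}\mathsf N)\,(1+\mathsf R)$, where $\mathsf N,\mathsf R$ have no constant term, $\mathsf N$ is invariant under $t\mapsto t^{-1}$, and $\mathsf R$ has coefficients in $t^{-m-1}\mathbb Z[t^{-1}]$. Then the series determines $\mathsf N$, by induction on the degree in $e$.

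By definition, $Z_{E_p}$ is obtained from the same factor for the group $X_p$ by the substitution $e^U\mapsto e^{\tilde U}$. By symmetry it is thus enough to compute $Z_{E_0}$ when $\tau_1=1$. In this case all the series $\mathsf L$ equal $1$. Put $m=\dim E_0$. For $V\ne0$, taking traces of $B_1,B_2$ splits $\overline{\mathfrak M^{\rm reg}(V,W)}$ as the product of $E_0$ and a cone whose components have positive dimension. Hence $\mathsf P_{V,W}\in t^{-m-1}\mathbb N[t^{-1}]$. We compare Proposition 7 with Lemma 3.

If $\tau_2=1$, then $m=2$ and $E_0=\mathbb C^2$ is the only subspace that occurs. In Lemma 3 the factors with $r=\ell-1$ give $Z_{12}$, and the other factors have exponents of $t$ at most $-4$. So $Z_{\mathbb C^2}=Z_{12}$.

If $\tau_2\ne1$, then $m=1$. The only other subspace that can occur is $\mathbb C^2$, and $Z_{\mathbb C^2}-1$ has coefficients in $t^{-2}\mathbb N[t^{-1}]$. In Lemma 3, the factors with $r<W_{s\tau_2^h}$ have exponents at most $-2$. For fixed $s,h$, the remaining exponents are $-j,-j+2,\dots,j-2$, where $j=W_s-W_{s\tau_2^h}$. This list is symmetric about $-1$, so $Z_{E_0}=Z_1$.

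Lastly, suppose that $\tau_1$ has finite order but the first axis is not of the form $E_p$. Then $X=\langle\tau_1\rangle$ and $Z_1=1$, as required. ∎

**Theorem 8.** *For all $q,d\in\mathbb C^\times$ and all $W\in\mathbb N[S]$,*

$$\operatorname{ch}F(W)=Z_W(1)\sum_V\mathsf P_{V,W}(1)\,e^V\operatorname{ch}L(W-\theta V),\qquad\operatorname{ch}L(W)=\sum_V\mathsf L_{V,W}(1)\,e^V .$$

*The polynomials $\mathsf L_{V,W}$ and $\mathsf P_{V,W}$ are uniquely determined by (2.2) and by the following recursion, for $V\ne0$:*

$$\mathsf L_{V,W}+\mathsf P_{V,W}=[e^V]\Big(Z_W^{-1}\sum_\lambda t^{\kappa(\lambda)}e^{V(\lambda)}\Big)-\sum_{0<V'<V}\mathsf P_{V',W}\,\mathsf L_{V-V',\,W-\theta V'} .$$

*Here $[e^V]$ denotes the coefficient of $e^V$, and terms with $W-\theta V'\notin\mathbb N[S]$ are zero.*

*Proof.* By Proposition 7, Lemma 8 and multiplicativity over cosets,

$$\mathsf F_W=Z_W\sum_V\mathsf P_{V,W}\,e^V\,\mathsf L_{W-\theta V}.$$

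At $t=1$ this gives the first two formulas, by Proposition 5. Together with (3.1) it gives the recursion. The right-hand side of the recursion is known by induction on $\dim V$, for all $W$ simultaneously. A Laurent polynomial is uniquely the sum of an invariant one and an element of $t^{-1}\mathbb Z[t^{-1}]$. ∎

The monomials $e^V$ occurring in $Z_W$ satisfy $\theta V=0$. So this factor shifts the grading of a simple module but does not change its isomorphism class.

**9.** We apply this to the level one space of [VV1]. Let $\delta\in\mathbb N[\mathbb Z/n]$ be the sum of all elements of $\mathbb Z/n$. For $k\ge1$, let $c_k\in\{0,1,2\}$ be the number of $n$-th roots of unity in the set $\{(q/d)^k,(qd)^{-k}\}$.

**Theorem 9.** *Let $\ell=1$ and let $q,d$ be arbitrary. All composition factors of $F(W)$ are isomorphic to $L(W)$, and $\operatorname{ch}L(W)=Z_W(1)^{-1}\operatorname{ch}F(W)$. If only the grading by $\mathbb N[\mathbb Z/n]$ is retained, then*

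$$\operatorname{ch}L(W)=\operatorname{ch}F(W)\cdot\prod_{k\ge1}(1-e^{k\delta})^{c_k}.$$

*Proof.* For $\ell=1$ a stable datum has $J=0$ [N1, Ch. 2]. So there is no regular datum with $V\ne0$, and Theorem 8 gives the first two claims.

Let $m_1,m_2$ be the orders of $(q/d)^n$ and $(qd)^n$. Let $m$ be the order of the group generated by $(q/d)^n$ and $q^2$. These orders may be infinite. We have $|\langle\tau_j\rangle|=nm_j$ and $|X|=nm$. Thus $Z_j$ has one factor $(1-e^{k\delta})^{-1}$ for each $k$ divisible by $m_j$ but not by $m$, and $Z_{12}$ has one for each $k$ divisible by $m$. Finally, $m$ divides $k$ if and only if $(q/d)^k$ and $(qd)^{-k}$ are the same $n$-th root of unity. ∎

For $d=q^{\pm1}$ and generic $q$, all $c_k$ equal $1$. We recover the character of the level one module of $U_q(\widehat{\mathfrak{sl}}_n)$, in agreement with [STU].

**10.** In sections 10 to 12 we assume that neither $qd$ nor $q/d$ is a root of unity. Then $Z_W=1$, and multiplication by $\theta$ is injective on $\mathbb Z[S]$. Either $\Lambda=0$, or $\Lambda=\mathbb Z(a,b)$ with $a>0$ and $b\ne0$. By section 2 we may assume $W\in\mathbb N[X]$.

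Put $W_{x,y}=W_{\tau_1^x\tau_2^y}$ and $\mathbf W=\bigoplus_{(x,y)\in\mathbb Z^2}W_{x,y}$, and define $V_{x,y}$ and $\mathbf V$ in the same way. Symbols such as $\mathbf W_{\le x,>y}$ or $\mathbf W_{*,\le y}$ denote the evident partial sums. If $\Lambda\ne0$, let $z$ be the shift by $(a,b)$. Then $\mathbf W$ is a free $\mathbb C[z^{\pm1}]$-module of rank $\ell$.

Let $\mathcal U$ be the group of automorphisms $g$ of $\mathbf W$, commuting with $z$ if $\Lambda\neq0$, such that

$$(g-1)W_{x,y}\subset\mathbf W_{>x,>y}\qquad\text{for all }x,y.$$

In any datum $B_1,B_2$ are nilpotent, because $\tau_1,\tau_2$ have infinite order. We attach to the datum the operator

$$\gamma=1+J(1-B_1)^{-1}(1-B_2)^{-1}I .$$

Since $IJ=[1-B_1,1-B_2]$, multiplying out gives

$$\gamma^{-1}=1-J(1-B_2)^{-1}(1-B_1)^{-1}I.\tag{10.1}$$

Thus $\gamma\in\mathcal U$.

**Proposition 10.** *The map $\gamma$ is a bijection from $\bigsqcup_V\mathfrak M^{\rm reg}(V,W)$ onto $\mathcal U$. On each $\mathfrak M_0(V,W)$ it is a finite injective morphism.*

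*Proof.* Let $R$ be the path algebra with two vertices and arrows $B_1,B_2,I,J$, modulo the relation $[B_1,B_2]=IJ$. Let $\epsilon$ be the idempotent of the framing vertex. The rewriting rule $B_2B_1\to B_1B_2-IJ$ has no overlaps, so the paths which avoid $B_2B_1$ form a basis of $R$. Hence $\epsilon R\epsilon$ is the free algebra on the elements $JB_1^\alpha B_2^\beta I$, with $\alpha,\beta\ge0$.

An element $g\in\mathcal U$ therefore defines a graded $\epsilon R\epsilon$-module structure on $W$: the element $JB_1^\alpha B_2^\beta I$ acts as the component of $g$ of bidegree $(\alpha+1,\beta+1)$. Divide $R\epsilon\otimes_{\epsilon R\epsilon}W$ by its largest submodule killed by $\epsilon$. The result is the unique regular datum with $\gamma=g$, except that $V$ might be infinite-dimensional.

We show that it is not. By the same basis of $R$, the space $V$ is spanned by the images of the $B_1^\alpha B_2^\beta I$, and the maps $JB_1^\alpha B_2^\beta$ have no common kernel. By symmetry both statements also hold with $B_2^\beta B_1^\alpha$. Formula (10.1) remains true degree by degree. Since $g$ and $g^{-1}$ have finitely many non-zero components, there is an $N$ such that

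$$JB_1^\alpha B_2^\beta I=JB_2^\beta B_1^\alpha I=0\qquad\text{for }\beta\ge N.$$

It follows that $B_2^NI=0$ and $JB_2^N=0$. So $V_{x,y}$ is a quotient of the sum of the $W_{x',y'}$ with $x'\le x$ and $y-N<y'\le y$. It also embeds in the sum of those with $x'>x$ and $y<y'\le y+N$. Horizontal strips of $\mathbf W$ are finite-dimensional. Hence each $V_{x,y}$ is finite-dimensional, and it vanishes outside a finite set modulo $\Lambda$. This proves the first claim.

The semisimple data with zero framing are now all zero. So a point of $\mathfrak M_0(V,W)$ is determined by its regular part, hence by $\gamma$. The map $\gamma$ commutes with the contracting actions and $\gamma^{-1}(1)=\{0\}$, so it is finite. ∎

**11.** For $g\in\mathcal U$ put $D_{x,y}=\mathbf W_{\le x,*}\cap g^{-1}\mathbf W_{*,\le y}$. The relative position of the two filtrations is

$$\operatorname{pos}(g)=\sum_{(x,y)\in\mathbb Z^2/\Lambda}\dim\frac{D_{x,y}}{D_{x-1,y}+D_{x,y-1}}\ \tau_1^x\tau_2^y .$$

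**Lemma 11.** *If $g\in\gamma(\mathfrak M^{\rm reg}(V,W))$, then $\operatorname{pos}(g)=W-\theta V$.*

*Proof.* We first construct an exact sequence

$$0\to D_{x,y}\to\mathbf W_{\le x,\le y}\to V_{x,y}\to0,\tag{11.1}$$

whose first map is the projection along $\mathbf W_{\le x,>y}$.

For $w\in\mathbf W_{\le x,*}$ put $v=(1-B_1)^{-1}(1-B_2)^{-1}Iw$. Then

$$gw=w+Jv,\qquad Iw=(1-B_2)(1-B_1)v,\qquad Igw=(1-B_1)(1-B_2)v.$$

The component $v_{x,y}$ depends only on the projection $w_0$ of $w$ to $\mathbf W_{\le x,\le y}$. The map $w_0\mapsto v_{x,y}$ is onto, by stability.

The endomorphism of $\mathbf W_{\le x,>y}$ induced by $g$ is locally unipotent. So each $w_0$ has a unique lift $w$ such that $gw$ has no component in $\mathbf W_{\le x,>y}$. For this lift, $(1-B_1)v$ vanishes in degrees $(>x,*)$, and $(1-B_2)v$ vanishes in degrees $(\le x,>y)$. Hence $v_{x+\alpha,y+\beta}=B_1^\alpha B_2^\beta v_{x,y}$ for $\alpha,\beta\geq0$.

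The components of $gw$ in $\mathbf W_{>x,>y}$ are therefore the vectors $JB_1^\alpha B_2^\beta v_{x,y}$. By regularity they all vanish if and only if $v_{x,y}=0$. This proves (11.1).

If $\Lambda=0$ or $b<0$, the terms of (11.1) are finite-dimensional, and

$$\dim D_{x,y}=\dim\mathbf W_{\le x,\le y}-\dim V_{x,y}.$$

If $b>0$, then $\mathbf W_{\le x,>y}$ is finite-dimensional, and

$$\dim(\mathbf W_{\le x,*}/D_{x,y})=\dim\mathbf W_{\le x,>y}+\dim V_{x,y}.$$

In both cases the lemma follows by taking differences in $x$ and in $y$. ∎

**12.** If $\Lambda=0$, let $\mathfrak S$ be the symmetric group on $\{1,\dots,\ell\}$. Otherwise let $\mathfrak S$ be the affine symmetric group. It consists of the bijections $\sigma$ of $\mathbb Z$ with $\sigma(k+\ell)=\sigma(k)+\ell$ and $\sum_{k=1}^\ell(\sigma(k)-k)=0$. Let $l$ be the length and $P_{\rho,\sigma}$ the Kazhdan–Lusztig polynomials. The inverse polynomials $Q_{\rho,\sigma}$ are defined by

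$$\sum_{\nu}(-1)^{l(\nu)-l(\rho)}Q_{\rho,\nu}P_{\nu,\sigma}=\delta_{\rho,\sigma}.$$

We call the parameters *positive* if $\Lambda\ne0$ and $b>0$, and *negative* otherwise. List the abscissae of a homogeneous basis of $\mathbf W$ as a weakly increasing sequence $(x_k)$. List the ordinates as a sequence $(y_k)$, weakly increasing in the positive case and weakly decreasing in the negative case. If $\Lambda\neq0$, then $x_{k+\ell}=x_k+a$ and $y_{k+\ell}=y_k+b$. Put

$$W_\sigma=\sum_{k=1}^\ell\tau_1^{x_k}\tau_2^{y_{\sigma(k)}},\qquad\sigma\in\mathfrak S.$$

After shifting the numbering of the $y_k$, the given $W$ is one of the $W_\sigma$.

The stabilizers $\mathfrak S_x,\mathfrak S_y$ of the two sequences are finite parabolic subgroups. We have $W_\rho=W_\sigma$ if and only if $\rho\in\mathfrak S_y\sigma\mathfrak S_x$. Call $\sigma$ *distinguished* if it is the longest element of its double coset in the positive case, and the shortest in the negative case.

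**Theorem 12.** *Suppose that neither $qd$ nor $q/d$ is a root of unity, and let $\sigma$ be distinguished. The composition factors of $F(W_\sigma)$ are among the $L(W_\rho)$ with $\rho$ distinguished.*

(i) *In the positive case, $[F(W_\sigma):L(W_\rho)]=P_{\sigma,\rho}(1)$.*

(ii) *In the negative case, $[F(W_\sigma):L(W_\rho)]=Q_{\rho,\sigma}(1)$, and*

$$\chi(L(W_\sigma))=\sum_{\rho\le\sigma}(-1)^{l(\sigma)-l(\rho)}P_{\rho,\sigma}(1)\,\chi(F(W_\rho)),$$

*where the sum is over all $\rho\le\sigma$ in $\mathfrak S$.*

*Proof.* Take $W=W_\sigma$. Choose a basis $(w_k)$ of $\mathbf W$ with $w_k$ of degree $(x_k,y_{\sigma(k)})$, and with $zw_k=w_{k+\ell}$ if $\Lambda\ne0$. Put $w'_k=w_{\sigma^{-1}(k)}$, and let $\rho\in\mathfrak S$ act by $w'_k\mapsto w'_{\rho(k)}$.

Let $\mathcal G$ be the group of automorphisms of $\mathbf W$ which commute with $z$ and have constant determinant. If $\Lambda=0$, take $\mathcal G=GL(\mathbf W)$. Let $\mathcal B^+$ and $\mathcal B^-$ be the stabilizers of the flags $\langle w'_j\mid j\le k\rangle$ and $\langle w'_j\mid j\ge k\rangle$, and let $\mathcal N^\pm$ be their unipotent parts. Then $\mathcal G/\mathcal B^+$ is the finite or affine flag variety. Let $\varepsilon$ be $+$ in the positive case and $-$ in the negative case.

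We claim that

$$\mathcal U=\mathcal N^{-\varepsilon}\cap\sigma\mathcal N^-\sigma^{-1}.$$

The right-hand side consists of the automorphisms $g$ such that $(g-1)w_k$ is a combination of the $w_j$ with $j>k$ and $\varepsilon(\sigma(j)-\sigma(k))>0$. Since $\sigma$ is distinguished, these two inequalities cannot both hold when $x_j=x_k$ or $y_{\sigma(j)}=y_{\sigma(k)}$. So they are equivalent to $x_j>x_k$ and $y_{\sigma(j)}>y_{\sigma(k)}$, which proves the claim.

Consequently $g\mapsto g\sigma\mathcal B^+$ identifies $\mathcal U$ with the cell $C=\mathcal B^{-\varepsilon}\sigma\mathcal B^+/\mathcal B^+$. This cell is a transversal slice to the $\mathcal B^\varepsilon$-orbit of $\sigma\mathcal B^+$ (see [Ku, Ch. 7]).

The spaces $\sigma^{-1}\mathbf W_{\le x,*}$ are preserved by $\mathcal B^+$, and the spaces $\mathbf W_{*,\le y}$ by $\mathcal B^\varepsilon$. Therefore $g\sigma\in\mathcal B^\varepsilon\rho\,\mathcal B^+$ implies $\operatorname{pos}(g)=W_\rho$.

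Now use Proposition 10, Lemma 11 and the injectivity of $\theta$. The variety $\mathfrak M^{\rm reg}(V,W)$ is empty unless $W-\theta V=W_\rho$ for a distinguished $\rho$. In that case $\gamma$ maps it bijectively onto the intersection of $C$ with the union of the $\mathcal B^\varepsilon$-orbits labelled by $\mathfrak S_y\rho\,\mathfrak S_x$. Conversely, each such intersection which is non-empty arises from a unique $V$. The orbit of $\rho$ is dense in this union. By transversality, $\gamma$ thus gives a finite bijective morphism

$$\overline{\mathfrak M^{\rm reg}(V,W)}\longrightarrow C\cap\overline{\mathcal B^\varepsilon\rho\,\mathcal B^+/\mathcal B^+},\qquad0\mapsto\sigma\mathcal B^+ .$$

The local intersection cohomology at $\sigma\mathcal B^+$ of the closure of the $\mathcal B^+$-orbit of $\rho$ has Poincaré polynomial $P_{\sigma,\rho}(t^2)$. For the $\mathcal B^-$-orbit it is $Q_{\rho,\sigma}(t^2)$. See [KL] and [KT, §1]. Hence

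$$\mathsf P_{V,W}=t^{l(\sigma)-l(\rho)}P_{\sigma,\rho}(t^2)\quad\text{if }\varepsilon=+,\qquad \mathsf P_{V,W}=t^{l(\rho)-l(\sigma)}Q_{\rho,\sigma}(t^2)\quad\text{if }\varepsilon=-.$$

Theorem 8 now gives the multiplicities.

It remains to prove the last formula. For any $\sigma\in\mathfrak S$, let $\Delta_\sigma$ be its right-hand side. By the definition of the inverse polynomials,

$$\chi(F(W_\sigma))=\sum_\rho Q_{\rho,\sigma}(1)\Delta_\rho .$$

If $\sigma$ is not distinguished, a simple reflection of $\mathfrak S_x$ shortens it on the right, or one of $\mathfrak S_y$ shortens it on the left. Multiplying $\rho$ by this reflection changes neither $P_{\rho,\sigma}$ nor $W_\rho$, but it changes the sign. So $\Delta_\sigma=0$. Thus the $\Delta_\rho$ and the $\chi(L(W_\rho))$, with $\rho$ distinguished, solve the same unitriangular system, and they are equal. ∎

**Remarks. 12.1.** If $d=1$ and $q$ is not a root of unity, then $\Lambda=\mathbb Z(n',-n')$ with $n'=n/\gcd(2,n)$, and (ii) applies. If $q$ is a root of unity and $d$ is not, then $\Lambda=\mathbb Z(a,a)$, where $a$ is the order of $q^2$, and (i) applies.

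**12.2.** For example, take $n=4$, $d=1$ and $W=(0,1)+(0,q^6)$. Then $\mathfrak S$ is the infinite dihedral group, $\mathfrak S_x$ and $\mathfrak S_y$ are trivial, and $l(\sigma)=3$. So $F(W)$ has six composition factors, each of multiplicity one. Their highest loop weights are $W$ and

$$(1,q)+(3,q^5),\quad(3,q)+(1,q^5),\quad(0,q^2)+(0,q^4),\quad(2,q^2)+(2,q^4),\quad(1,q^3)+(3,q^3).$$

**13.** Let $q,d$ be arbitrary again, and let $W=\sum_{k=1}^\ell(i_k,u_k)$ with $\ell\geq1$.

**Theorem 13.** *The Fock space $F(W)$ is simple if and only if both of the following hold.*

(a) *Neither $qd$ nor $q/d$ is a root of unity.*

(b) *There are no indices $k\ne k'$ and integers $\alpha,\beta\ge1$ such that $i_{k'}-i_k\equiv\alpha-\beta\bmod n$ and $u_{k'}/u_k=q^{\alpha+\beta}d^{\beta-\alpha}$.*

*Proof.* All terms in the first formula of Theorem 8 are non-negative. So $F(W)=L(W)$ if and only if $Z_W=1$ and there is no regular datum with $V\ne0$.

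If exactly one $\tau_j$ has finite order, then $X/\langle\tau_j\rangle$ is infinite and $Z_j\ne1$. If both have finite order, then $Z_{12}\ne1$. Thus $Z_W=1$ is equivalent to (a).

Assume (a) and reduce to one coset of $X$. By Proposition 10, $F(W)$ is simple if and only if $\mathcal U=\{1\}$. If (b) fails, then $\mathcal U$ contains an elementary transvection. If (b) holds, every $g\in\mathcal U$ is diagonal in a homogeneous basis. Its entries are units of $\mathbb C[z^{\pm1}]$, or of $\mathbb C$ if $\Lambda=0$, with constant term $1$. Hence $g=1$. ∎

At level one condition (b) is empty. In the notation $p=(qd)^n$ of [VV1], the Fock space is then simple exactly when neither $p$ nor $pq^{-2n}$ is a root of unity.

**Appendix.** We prove Lemma 6. The argument follows [CB, §4] (see also [N2, §3.2] and [BS, §3]). We repeat it to keep track of the grading and of the choices.

Let $\mathbf M$ be the symplectic vector space of all quadruples $(B_1,B_2,I,J)$ on $(V,W)$, homogeneous or not. The moment map for $GL(V)$ is $\mu=[B_1,B_2]-IJ$. The group $A$ acts on $\mathbf M$ and rescales the symplectic form. Its fixed points are the homogeneous quadruples.

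Represent $\zeta$ by a homogeneous datum with closed orbit. Its stabilizer is $H=\prod_{p'}GL(V_{p'})$, where $p'$ runs over all points of the orbits $Ap$ and $V_{p'}$ is the corresponding joint eigenspace. The reductive group $H\rtimes A$ fixes $\zeta$.

The tangent space $\mathfrak t$ to the orbit of $\zeta$ is isotropic. Choose an $H\rtimes A$-invariant complement $\mathbf N$ to $\mathfrak t$ in $\mathfrak t^\perp$. Then choose an invariant isotropic complement $\mathbf C$ to $\mathfrak t$ in $\mathbf N^\perp$. Each of these choices ranges over an affine space. The space $\zeta+\mathbf N+\mathbf C$ is a Luna slice, and its $A$-fixed part is a Luna slice for the graded group $GL(V)^A$.

For $\nu\in\mathbf N$ and $c\in\mathbf C$, the restriction of $\mu(\zeta+\nu+c)$ to $\operatorname{Lie}H$ is the moment map $\mu_H(\nu)$ of $\mathbf N$. Its restriction to an invariant complement of $\operatorname{Lie}H$ has invertible derivative with respect to $c$ at $\zeta$. So the projection

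$$\mu^{-1}(0)\cap(\zeta+\mathbf N+\mathbf C)\longrightarrow\mu_H^{-1}(0)$$

is equivariant and étale at $\zeta$. Take $A$-fixed points and apply Luna's fundamental lemma. The affine quotient near $\zeta$ is identified with $\mu_H^{-1}(0)^A/\!/H^A$ near $0$, and the modules of semi-invariants correspond. The determinant of $V$ restricts to a positive power of the determinant on each factor of $H^A$. So the quotients of the stable loci correspond as well.

It remains to compute $\mathbf N\cong\mathfrak t^\perp/\mathfrak t$, the middle cohomology of the tangent complex at $\zeta$. This complex splits into blocks along the summands of $\zeta$. The block between two distinct points of $\mathbb C^2$ is an exact Koszul complex. Let $W(p')$ be the middle cohomology of (2.1) for $\zeta^0$, with $B_k$ replaced by $B_k-p'_k$. The other blocks give canonically

$$\mathbf N=\mathbf T\oplus\bigoplus_{p'}\Big(\operatorname{End}(V_{p'})\otimes\mathbb C^2\oplus\operatorname{Hom}(W(p'),V_{p'})\oplus\operatorname{Hom}(V_{p'},W(p'))\Big).$$

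Here $\mathbf T$ is the tangent space at $\zeta^0$ to the ungraded moduli space, so $\mathbf T^A=T$. The class of $W(p)$ as an $A_p$-module is $W_p$. Taking $A$-invariants leaves one summand for each orbit, namely the space of $X_p$-graded quadruples on $(V_p,W(p))$, with its usual moment map. This gives the local isomorphism.

The stratum of $\zeta$ corresponds to the points fixed by $H\rtimes A$, that is, to $T\times\prod_pE_p$. The subspaces $\mathbf N,\mathbf C$ can be chosen continuously along the stratum, and any two choices are homotopic. The only other choices are the point $p$ in its orbit and an isomorphism $W(p)\cong W_p$. Changing them acts on the corresponding factor through $(\mathbb C^\times)^2\times\operatorname{Aut}(W_p)$. ∎
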